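\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tG}{\widetilde{\Gamma}}

\begin{document}

\title{Varieties with infinitely many non-ample divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prime divisor is called non-ample if the cotangent bundle has a trivial
quotient along it. We classify, in every dimension, the varieties of general
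type with globally generated cotangent bundle that contain infinitely many
such divisors. Either they are fibred in hypersurfaces of an abelian variety,
or they are \'etale covers of the product of a symmetric power of a curve with
another variety. This completes and extends a theorem of Roulleau on surfaces.
For surfaces we also obtain a classification without global generation.
\end{abstract}
\maketitle

\section*{Introduction.}

This article determines when the ampleness of a globally generated cotangent
bundle fails along infinitely many divisors. We work over $\CC$.

By Gieseker's criterion, a globally generated bundle is ample unless it has a
trivial quotient on some curve. The following definition was introduced for
surfaces by Roulleau \cite{R1}.

\begin{defn}
A prime divisor $D$ of a smooth projective variety $X$ is \textbf{non-ample}
if $\Omega_X\otimes\cO_D$ has a quotient isomorphic to $\cO_D$.
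\end{defn}

\begin{condition}\label{hyp}
The variety $X$ is smooth, projective, of general type and of dimension
$n\geq2$, and $\Omega_X$ is globally generated.
\end{condition}

We write $\vartheta:X\to A$ for an Albanese morphism and $q=\dim A$. The
$1$-forms of $X$ define the cotangent map $\psi:\PP(T_X)\to\PP^{q-1}$, and the
non-ample divisors are the projections of the $(n-1)$-dimensional components
of its fibres. We write $C^{(d)}$ for the $d$-th symmetric power of a curve
$C$. A fibration is a surjective morphism with connected fibres onto a smooth
curve.

Our starting point is \cite[Th\'eor\`emes 0.10 and 3.1]{R1}. Let $S$ be a
surface satisfying Hypothesis \ref{hyp}, with $q\geq4$ and infinitely many
non-ample curves. Assume that the locus over which $\psi$ is not finite is not
a line. Roulleau proves that $S$ has an isotrivial fibration or a finite
morphism to the symmetric square of a curve. Later, Beauville \cite{Be} gave a
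condition on the N\'eron--Severi group that excludes non-ample curves, and
Polizzi and Roulleau \cite{PR} studied the analogues of $\psi$ for the
symmetric powers of $\Omega_S$. To our knowledge, the classification itself
has not been taken further.

In arbitrary dimension, Debarre \cite{De} pointed out two obstructions to the
ampleness of the cotangent bundle of a subvariety of an abelian variety. One
is a large fibre over a quotient abelian variety. The other is a sum of
subvarieties, such as $W_d(C)$ in a Jacobian. We show that these account for
all moving non-ample divisors:

\begin{thm}\label{main}
A variety $X$ satisfying Hypothesis \ref{hyp} contains infinitely many
non-ample divisors if and only if at least one of the following holds.

a) There is an abelian subvariety $B\subset A$ of dimension at least $2$ such
that the general fibre of $X\to A/B$ over its image has dimension $\dim B-1$.

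b) There is a finite \'etale morphism
\[
X\to C^{(d)}\times Y\qquad\text{with}\qquad q=g(C)+q(Y),
\]
where $1\leq d\leq n$, $C$ is a smooth projective curve of genus at least $2$
and gonality greater than $d$, and $Y$ is smooth and projective (a point if
$d=n$).
\end{thm}

For surfaces, this settles the case of a line, shows that the morphism to the
symmetric square can be taken \'etale, and gives a necessary and sufficient
condition:

\begin{cor}\label{surfaces}
A surface satisfying Hypothesis \ref{hyp} with $q\geq4$ contains infinitely
many non-ample curves if and only if it is of one of the following types:

i) a surface with a fibration onto a curve of genus $q-2$;

ii) a finite \'etale cover of a product $C_1\times C_2$ with
$g(C_1)+g(C_2)=q$;

iii) a finite \'etale cover of $C^{(2)}$, with $C$ non-hyperelliptic of genus
$q$.
\end{cor}

\begin{cor}\label{simple}
Suppose that $X$ satisfies Hypothesis \ref{hyp}, that $A$ is simple and that
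$q\geq n+2$. Then $X$ contains infinitely many non-ample divisors if and only
if it is a finite \'etale cover of the $n$-th symmetric power of a curve.
\end{cor}

Other characterizations of symmetric powers start from a given curve summand
(Schreieder \cite{Sch}) or from the conormal variety (Kr\"amer and Maculan
\cite[Appendix A]{KM}). Here the curve is produced by a first order condition.

For surfaces outside type i), and with no fibration of larger base genus, the
positivity assumption on the cotangent bundle can be removed:

\begin{thm}\label{nogg}
Let $S$ be any smooth projective surface with $q\geq4$ and with no fibration
onto a curve of genus $\geq q-2$. Then $S$ contains infinitely many non-ample
curves if and only if it has an isotrivial fibration or is birational to a
finite \'etale cover of $U^{(2)}$, where $U$ is a dense Zariski open subset of
a smooth projective curve of genus $q$.
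\end{thm}

We do not prove a higher dimensional analogue of Theorem \ref{nogg}. Two
examples mark the limits of Theorem \ref{main}. The first shows that no
uniform finite number of non-ample divisors implies its conclusion. It also
gives surfaces with a finite, non-zero number of non-ample curves of positive
self-intersection; their existence was left open in
\cite[Remarque 1.19]{R1}.

\begin{prop}\label{exactly}
For all $q\geq11$ and $m\geq0$ there is a surface of irregularity $q$
satisfying Hypothesis \ref{hyp} with exactly $m$ non-ample curves. These
curves are smooth and have positive self-intersection.
\end{prop}

The second example (Proposition \ref{fano}) shows that the classification does
not extend to singular subvarieties of abelian varieties, even to surfaces
immersed outside one point.

The proof of Theorem \ref{main} uses a curve $\Gamma\subset\PP^{q-1}$ that
meets all the projectivized tangent spaces of $X$. Its points define
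multivalued vector fields on $X$. Outside case a), we show that their flows
carry the non-ample divisors to one another by translations of $A$. The local
computations are in the spirit of Lie's translation manifolds and of Griffiths
and Harris \cite{GH}. The global point is the absence of poles along the base
locus of the family of divisors (Proposition \ref{constant}).

\section{Tangent spaces inside the Albanese variety.}

\subsection{The Gauss map.}

Let $\fa=H^0(\Omega_X)^*$ be the Lie algebra of $A$. The Lie algebra of an
abelian subvariety $B$ is denoted by $\fb$. Projective spaces parametrize
lines. In view of Theorem \ref{nogg}, Sections 1 and 2 use the following
weaker hypothesis unless otherwise stated.

\begin{condition}\label{weak}
The variety $X$ is smooth and projective of dimension $n\geq2$, the morphism
$\vartheta$ is generically finite onto its image, and the stabilizer of
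$\vartheta(X)$ in $A$ is finite.
\end{condition}

\begin{notation}
Let $X^\circ$ be the open set where $d\vartheta$ is injective. For
$x\in X^\circ$ we regard $T_xX$ as a subspace of $\fa$, and we put
$L_x=\PP(T_xX)\subset\PP(\fa)=\PP^{q-1}$.
\end{notation}

A vector lies in all the $T_xX$ exactly when its flow preserves
$\vartheta(X)$. So the condition on the stabilizer means that \emph{no point
lies on all the $L_x$}. Hypothesis \ref{hyp} gives $X^\circ=X$. It implies
Hypothesis \ref{weak}, because a variety of general type has no non-zero
vector field.

A local vector field $\xi$ on $X^\circ$ is a function with values in $\fa$.
The second fundamental form
\[
\II(\xi,\eta)=\eta(\xi)\bmod T_X
\]
is a symmetric tensor with values in $(\fa\otimes\cO)/T_X$. Its kernel
$\ker\II_x\subset T_xX$ is the kernel of the differential of the Gauss map
$x\mapsto T_xX$.

Let $z\in X^\circ$ and choose a splitting $\fa=T_zX\oplus M$. Near $z$, the
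variety $X$ is the graph of a holomorphic map $G:(T_zX,0)\to(M,0)$ with
$dG_0=0$, and $\II_z$ is the Hessian of $G$ at $0$. For $v\in T_zX$ and $x$
near $z$ we have
\begin{equation}\label{graph}
v\in T_xX\iff\partial_vG(x)=0 .
\end{equation}
Consequently, if $Z\subset X^\circ$ is a subvariety smooth at $z$, then
\begin{equation}\label{along}
v\in T_xX\ \text{ for all }x\in Z\quad\Longrightarrow\quad\II_z(v,T_zZ)=0 .
\end{equation}

\begin{lem}[Ran \cite{Ran}]\label{ran}
Under Hypothesis \ref{hyp}, the Gauss map is finite. In particular, for every
irreducible subvariety $Z\subset X$ and general $z\in Z$, we have
$T_zZ\cap\ker\II_z=0$.
\end{lem}

\begin{proof}
The Pl\"ucker bundle pulls back to $K_X$, so it is enough to see that $K_X$ is
ample. Write $K_X\sim_{\mathbb Q}H+E$ with $H$ ample and $E$ effective. Since
$\vartheta$ is finite, $X$ has no rational curve. By the cone theorem,
$K_X+\varepsilon E$ is nef for small rational $\varepsilon>0$. Hence
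$(1+\varepsilon)K_X$ is ample.
\end{proof}

\subsection{Linear subspaces and abelian subvarieties.}

The next lemma is a variant of Ax's theorem on analytic subgroups \cite{Ax}.
We give a direct proof.

\begin{lem}\label{ax}
Let $Z\subset X^\circ$ be an irreducible locally closed subvariety and let
$W\subset\fa$ be a subspace. There is an abelian subvariety $B\subset A$ such
that, for general $z\in Z$,
\[
T_zZ\cap W\subset\fb\subset T_zZ+W .
\]
\end{lem}

\begin{proof}
Shrink $Z$ so that it is smooth, $\dim(T_zZ+W)$ is constant, and the map
$e:z\mapsto T_zZ+W$ to a Grassmannian has constant rank. Lift $\vartheta|_Z$
locally to $\fa$ and project to $\fa/W$. The resulting map has constant rank,
so it is locally a submersion onto a submanifold with tangent spaces $e(z)/W$.
Thus $e$ is constant on its fibres. This shows that $T_zZ\cap W\subset T_zF$,
where $F$ is the component through $z$ of the fibre of $e$.

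Let $B_z$ be the abelian subvariety generated by $\vartheta(F)-\vartheta(F)$.
For large $k$ the alternating sum map $F^{2k}\to B_z$ is dominant, hence
generically smooth. So $\fb_z$ is the sum of the spaces $T_yF$ for $y\in F$,
and
\[
T_zZ\cap W\subset\fb_z\subset e(z).
\]
For a fixed abelian subvariety these inclusions are closed conditions on $z$.
Since $A$ has only countably many abelian subvarieties, one of them works for
all $z$.
\end{proof}

\begin{cor}\label{transverse}
Let $x\in X^\circ$ be very general. Let $Z\subset X^\circ$ be an irreducible
locally closed subvariety through $x$, and let $W$ be a subspace contained in
$T_zX$ for all $z\in Z$. Then $T_zZ\cap W=0$ for general $z\in Z$. In
particular, $\ker\II$ vanishes at a general point of $X$.
\end{cor}

\begin{proof}
Take $x$ outside the countably many proper closed sets
$\{y:\fb\subset T_yX\}$ with $B\neq0$. The subvariety $B$ of Lemma \ref{ax}
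satisfies $\fb\subset T_zX$ for general $z\in Z$, hence for $z=x$. So $B=0$.
Applying this to $W=T_xX$ and to a component of the Gauss fibre through $x$,
we see that the Gauss map is generically finite.
\end{proof}

\subsection{Non-ample divisors and directrices.}

A trivial quotient of $\Omega_X\otimes\cO_D$ is the same as a nowhere
vanishing section of $T_X\otimes\cO_D$. The image of such a section under
$d\vartheta$ is a constant vector. So a non-ample divisor $D$ that meets
$X^\circ$ gives a point $p\in\PP^{q-1}$ lying on $L_x$ for all
$x\in D\cap X^\circ$. If $X^\circ=X$, the converse holds too.

\begin{defn}
A \textbf{directrix} of $X$ is an irreducible curve $\Gamma\subset\PP^{q-1}$
that meets $L_x$ for all $x\in X^\circ$.
\end{defn}

\begin{lem}\label{directrix}
If $X$ contains infinitely many non-ample divisors, it has a directrix. Under
Hypothesis \ref{hyp} the converse holds.
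\end{lem}

\begin{proof}
Take infinitely many non-ample divisors $D_i$ meeting $X^\circ$, with
associated points $p_i$. After passing to an infinite subfamily, the closure
$\mathcal Y$ of $\bigcup_i\{p_i\}\times D_i$ in $\PP^{q-1}\times X$ is
irreducible and dominates $X$. Its image $P\subset\PP^{q-1}$ has dimension
$k\geq1$, since no point lies on all the $L_x$. By semicontinuity all fibres
of $\mathcal Y\to P$ have dimension at least $n-1$, so
$\dim\mathcal Y\geq n-1+k$. Therefore $\dim(L_x\cap P)\geq k-1$ for all
$x\in X^\circ$, and a general linear section of $P$ of dimension $1$ is a
directrix.

Conversely, assume Hypothesis \ref{hyp} and let $\Gamma$ be a directrix. Some
component of $\{(p,x)\in\Gamma\times X:p\in L_x\}$ dominates $X$. Its fibres
over $\Gamma$ are proper closed subsets of $X$, so they are divisors. They
cover $X$, and their components are non-ample.
\end{proof}

\section{Study of a directrix.}

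\subsection{The linear span.}

Let $\Gamma$ be a directrix and $\PP(V)$ its linear span. For general $x$, put
\[
r=\dim V-\dim(T_xX\cap V).
\]
We have $r\geq1$, because no point lies on all the $L_x$.

\begin{prop}\label{rone}
If $r=1$, then condition a) of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
Lemma \ref{ax} gives $B$ with $T_xX\cap V\subset\fb\subset T_xX+V$ for $x$ in
a dense open set. As $x$ runs through this set, the $L_x$ meet $\Gamma$ in
infinitely many points, and these span $\PP(V)$. Hence $V\subset\fb$, and
$T_xX+\fb=T_xX+V$ has dimension $n+1$. So $\dim B\geq2$, and the kernel
$T_xX\cap\fb$ of the differential of $X\to A/B$ has dimension $\dim B-1$.
\end{proof}

\emph{For the rest of this section we assume $r\geq2$.} In particular
$\dim V\geq3$.

\subsection{The vector fields attached to a directrix.}

Let $\tG$ be the normalization of $\Gamma$. Choose a dense open subset
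$\Gamma^\circ$ of the smooth locus of $\Gamma$, an \'etale function
$t:\Gamma^\circ\to\CC$, and a regular lift
$\gamma:\Gamma^\circ\to V\setminus\{0\}$ of the inclusion in $\PP(V)$. Locally
we view $\gamma$ as a function of $t$, with derivative $\gamma'$.

Choose a component of $\{(p,x)\in\Gamma^\circ\times X^\circ:p\in L_x\}$ that
dominates $X$, and let $\cD\subset\tG\times X$ be its closure. It is a prime
divisor dominating both factors. Let $d$ be its degree over $X$, let $X'$ be
its normalization, and let
\[
X'\stackrel{f}{\longrightarrow}C\longrightarrow\tG
\]
be the Stein factorization. The general fibre $X'_c$ of $f$ is irreducible.

Choose a dense Zariski open set $X^*\subset X^\circ$ on which $\ker\II=0$, and
whose preimage $\cD^*\subset\cD$ lies over $\Gamma^\circ$ and is finite
\'etale over $X^*$. Since $\gamma(p)\in T_xX$ for $(p,x)\in\cD^*$, the map
$\gamma$ defines a vector field $\xi$ on $\cD^*$. We put
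\[
\beta=dt(\xi)\in\CC(X').
\]

Over a small ball in $X^*$, the variety $\cD^*$ is the disjoint union of the
graphs of $d$ holomorphic maps $p_i$ to $\Gamma^\circ$. Put $t_i=t\circ p_i$
and $\xi_i=\gamma\circ p_i$, and let $\nu_i$ be the class of
$\gamma'\circ p_i$ modulo $T_X$. By the chain rule,
\begin{equation}\label{rankone}
\II(\xi_i,\eta)=dt_i(\eta)\,\nu_i .
\end{equation}
As $\ker\II=0$, neither $dt_i$ nor $\nu_i$ vanishes.

\begin{prop}\label{diagonal}
We have $\beta\neq0$, and $dt_j(\xi_i)=0$ for $i\neq j$. In particular
$\xi_1,\dots,\xi_d$ are linearly independent at a general point, and so are
$dt_1,\dots,dt_d$.
\end{prop}

\begin{proof}
Let $I\subset\{1,\dots,d\}$ have one or two elements. We first show that
$\det(dt_j(\xi_i))_{i,j\in I}$ is not identically zero. Take a very general
point $x$ near which $(t_i)_{i\in I}$ has constant rank. Near $x$, the level
set of this map is smooth and coincides with the algebraic set
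\[
\{z\in X^*:(p_i(x),z)\in\cD\text{ for all }i\in I\}.
\]
Let $Z$ be the component of this set through $x$. The vectors $\xi_i(x)$,
$i\in I$, are independent because the points $p_i(x)$ are distinct. Their span
$W$ is contained in $T_zX$ for all $z\in Z$. If the determinant vanished
identically, we would have $T_zZ\cap W\neq0$ for all $z\in Z$ near $x$. This
contradicts Corollary \ref{transverse}. The case $|I|=1$ gives $\beta\neq0$.

Suppose now that $dt_2(\xi_1)\neq0$ on some open set. The symmetry of $\II$
and \eqref{rankone} give
\[
dt_1(\xi_2)\,\nu_1=dt_2(\xi_1)\,\nu_2,
\]
so $\nu_1$ and $\nu_2$ are proportional. Let $E\subset\fa\otimes\cO$ be the
subbundle of rank $n+1$ spanned by $T_X$ and $\gamma'\circ p_2$. By the first
paragraph, on a smaller open set there is a combination $\zeta$ of $\xi_1$ and
$\xi_2$ with $dt_1(\zeta)=1$ and $dt_2(\zeta)=0$. By \eqref{rankone}, the
derivative along $\zeta$ of a section of $T_X$ lies in $E$. The derivative of
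$\gamma'\circ p_2$ along $\zeta$ is zero. Hence $E$ is a constant subspace of
$\fa$ along each integral curve of $\zeta$. Along such a curve $p_1$ runs
through an open subset of $\Gamma$, so this subspace contains $V$. This gives
$r\leq1$, a contradiction.
\end{proof}

\subsection{The poles of $\beta$.}

Let $X_\infty=\{x\in X:\tG\times\{x\}\subset\cD\}$ be the base locus of the
family. Since $\tG\times X_\infty$ is a proper closed subset of $\cD$, we have
$\dim X_\infty\leq n-2$.

\begin{lem}\label{trace}
Let $(p,x)\in\cD$ with $p\in\Gamma^\circ$ and $x\notin X_\infty$. There is a
holomorphic function $\sigma$ on a neighbourhood of $x$ in $X$ such that
$\beta=d\sigma(\xi)$ at all points of $\cD^*$ near $(p,x)$.
\end{lem}

\begin{proof}
By Weierstrass preparation, $\cD$ has a reduced local equation at $(p,x)$
that is a monic polynomial in $t$. Let $\sigma$ be the sum of its roots. Over
$X^*$ these roots are some of the $t_j$. If $t_i$ is one of them, then
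$d\sigma(\xi_i)=dt_i(\xi_i)$ by Proposition \ref{diagonal}.
\end{proof}

\begin{prop}\label{constant}
Under Hypothesis \ref{hyp}, the function $\beta$ belongs to $\CC(C)$.
\end{prop}

\begin{proof}
The variety $X'$ is normal and $f$ is proper with connected fibres. So it is
enough to show that $\beta$ has no pole along a prime divisor of $X'$ that
dominates $C$. Let $P\subset\cD$ be the image of such a divisor. We will find
a point of $P$ near which $\beta$ is bounded.

If $P\not\subset\tG\times X_\infty$, we apply Lemma \ref{trace}. Indeed $T_X$
is a subbundle of $\fa\otimes\cO_X$, so $\xi$ extends to a continuous section
of the pull-back of $T_X$ to $\cD\cap(\Gamma^\circ\times X)$.

Otherwise $P=\tG\times Z$, where $Z$ has codimension $2$ in $X$, and
$V\subset T_zX$ for all $z\in Z$. Take a general point $z\in Z$ and write $X$
near $z$ as the graph of $G$. Let $F(t,x)$ be a reduced local equation of
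$\cD$ at a point of $\Gamma^\circ\times\{z\}$. By \eqref{graph},
\begin{equation}\label{factor}
\partial_{\gamma(t)}G(x)=F(t,x)\,\mu(t,x)
\end{equation}
for a holomorphic map $\mu$ with values in $M$. Here $\partial_v$ acts on $x$
only; derivatives in $t$ will be denoted by a subscript. Since $F(t,z)=0$ for
all $t$, we get
\[
\II_z(\gamma(t),\cdot)=d_xF(t,z)\otimes\mu(t,z).
\]

We claim that $\mu\wedge\mu_t$ does not vanish at $(t,z)$ for general $t$.
Otherwise all the $\mu(t,z)$ lie in one line $\ell\subset M$, and
$\II_z(v,\cdot)$ takes its values in $\ell$ for every $v\in V$. Put
$K=V\cap\ker\II_z$. By \eqref{along}, the map $v\mapsto\II_z(v,\cdot)$ induces
an injection
\[
V/K\hookrightarrow\operatorname{Hom}\bigl(T_zX/(T_zZ+K),\,\ell\bigr).
\]
By Lemma \ref{ran} we have $T_zZ\cap K=0$, so the target has dimension
$2-\dim K$. Thus $\dim V\leq2$, which is false. The claim follows.

Now apply $\partial_{\gamma'}$ to \eqref{factor}, and apply $\partial_\gamma$
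to the derivative of \eqref{factor} with respect to $t$. Both left hand sides
equal $\partial_\gamma\partial_{\gamma'}G$. On $\cD$, where $F=0$, we obtain
\[
(\partial_{\gamma'}F)\,\mu=(\partial_\gamma F_t)\,\mu
+F_t\,\partial_\gamma\mu+(\partial_\gamma F)\,\mu_t .
\]
On $\cD^*$ we have $F_t\neq0$, and $\beta=-\partial_\gamma F/F_t$ by implicit
differentiation. Taking the exterior product with $\mu$ gives
\[
\beta\;\mu\wedge\mu_t=\mu\wedge\partial_\gamma\mu .
\]
By the claim, $\beta$ is bounded near $(t,z)$ for general $t$.
\end{proof}

\subsection{Decomposition of the Albanese variety.}

Let $\iota:C\to J$ be an Abel--Jacobi map to the Jacobian of $C$, and let
$W_d\subset J$ be the image of $C^{(d)}$.

\begin{prop}\label{split}
Suppose that $\beta\in\CC(C)$. Then $g(C)=d+r$, and $V$ is the Lie algebra of
an abelian subvariety $B$. There is an isogeny $A\to J\times A/B$ that maps
$\vartheta(X)$ onto a translate of $W_d\times Y_0$, where $Y_0$ is the image
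of $X$ in $A/B$.
\end{prop}

\begin{proof}
Consider the rational $1$-form $\alpha=\gamma\,dt/\beta$ on $C$, with values
in $V$. Let $u:X'\to A$ be induced by $\vartheta$, and put $Z_c=u(X'_c)$. For
general $c$ this is irreducible of dimension $n-1$.

The vector field $\xi/\beta$ satisfies $dt(\xi/\beta)=1$, and
$du(\xi/\beta)=\gamma/\beta$ depends only on the point of $C$. Fix a general
$c_0\in C$. For $c$ near $c_0$, the local flow of $\xi/\beta$ carries an open
piece of $X'_{c_0}$ onto an open piece of $X'_c$, and it changes $u$ by a
translation. Taking Zariski closures, we get
\begin{equation}\label{translate}
Z_c=Z_{c_0}+\exp\int_{c_0}^c\alpha .
\end{equation}
The stabilizer $H$ of $Z_{c_0}$ therefore preserves all these $Z_c$. So it
preserves $\vartheta(X)$, and it is finite.

The set $\{(c,a)\in C\times A:Z_{c_0}+a\subset Z_c\}$ is Zariski closed. It
surjects onto $C$ by \eqref{translate}, and its general fibre is one coset of
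$H$. It thus defines a morphism $j:C\to A/H$, and $dj=\alpha$ by
\eqref{translate}. Let $\lambda:\operatorname{Lie}J\to\fa$ be the differential
of the induced homomorphism $J\to A/H$. Then $\lambda\circ d\iota=\alpha$, so
the image of $\lambda$ is $V$. Hence $V=\fb$ for an abelian subvariety $B$.

For general $x\in X$, let $c_1(x),\dots,c_d(x)$ be the images in $C$ of the
points of $X'$ above $x$. The rational map $x\mapsto\sum_i\iota(c_i(x))$
equals $h\circ\vartheta$ up to a translation, for some homomorphism
$h:A\to J$. Differentiate it along $\xi_1$. By Proposition \ref{diagonal} we
get $dh(\gamma)=\beta\,d\iota(\partial/\partial t)$, that is,
$dh\circ\alpha=d\iota$. So $dh\circ\lambda$ is the identity. Therefore $h|_B$
is an isogeny onto $J$, and $A\to J\times A/B$ is an isogeny.

Up to translation, this isogeny maps $\vartheta(X)$ into $W_d\times Y_0$. The
$d$ independent vectors $\xi_i$ lie in $T_xX\cap V$, so
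\[
\dim Y_0=n-\dim(T_xX\cap V)\leq n-d .
\]
As $\vartheta(X)$ has dimension $n$, equality holds and the image is all of
$W_d\times Y_0$. Finally $g(C)=\dim V=d+r$.
\end{proof}

\section{Classification and examples.}

\subsection{Varieties with globally generated cotangent bundle.}

We use two standard facts. For $d<g(C)$, the variety $W_d$ is normal with
singular locus $W^1_d$, and $C^{(d)}\to W_d$ is an isomorphism outside $W^1_d$
\cite[Chapter IV, \S4]{ACGH}. A dominant unramified morphism from an
irreducible variety to a normal variety is \'etale
\cite[Expos\'e I, \S9]{SGA}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X$ contains infinitely many non-ample divisors. It has a
directrix by Lemma \ref{directrix}. If $r=1$, Proposition \ref{rone} gives a).

If $r\geq2$, Propositions \ref{constant} and \ref{split} give a finite
surjective morphism $X\to W_d\times Y_0$, with $g(C)\geq d+2$. It is
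unramified because $\vartheta$ is. Let $Y$ be the normalization of $Y_0$. The
lift $X\to W_d\times Y$ is finite, surjective and unramified, and its target
is normal. So it is \'etale, and $W_d$ and $Y$ are smooth. Hence $W_d^1$ is
empty, $C$ has gonality greater than $d$, and $W_d\simeq C^{(d)}$. Every
$1$-form of $X$ comes from $J\times A/B$, hence from $C^{(d)}\times Y$. Thus
$q=g(C)+q(Y)$, and b) holds.

For the converse it suffices, by Lemma \ref{directrix}, to find a directrix.
In case a), every $L_x$ contains a hyperplane of $\PP(\fb)$, so any line in
$\PP(\fb)$ is a directrix. In case b), we have
$\fa=H^0(\Omega_C)^*\oplus H^0(\Omega_Y)^*$. If $x$ lies above
$(c_1+\dots+c_d,y)$, then $L_x$ contains the image of $c_1$ under the
canonical map of $C$. So the canonical image of $C$ is a directrix.
\end{proof}

\begin{proof}[Proof of Corollary \ref{surfaces}]
Case b) with $d=1$ or $d=2$ is type ii) or iii) respectively. In case a), the
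fibres cannot have dimension $2$, since this would give $B=A$ and $q=3$. So
$\dim B=2$, and the Stein factorization of $S\to A/B$ is a fibration
$S\to C'$. The image of $C'$ generates $A/B$, so $g(C')\geq q-2$. The tangent
lines to the fibres lie in $\fb$ and are not all equal, so they span $\fb$.
They are annihilated by the $1$-forms of $C'$, whence $g(C')\leq q-2$.

Conversely, a fibration onto a curve $C'$ of genus $q-2$ gives a), with $B$
the identity component of the kernel of $A\to J(C')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
Case a) would force $B=A$ and $q=n+1$. In case b), simplicity gives $q(Y)=0$,
so $Y$ is a point because $\vartheta$ is finite.

Conversely, let $X\to C^{(n)}$ be finite \'etale. Since $\pi_1(C^{(n)})$ is
abelian, $g(C)=q$. Since $X$ has no rational curve, $C$ has gonality greater
than $n$. So b) holds.
\end{proof}

\begin{example}
Let $B$ be an abelian surface and $C'$ a curve of genus $q-2\geq2$. By the
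Lefschetz theorem, a smooth ample divisor $S\subset B\times C'$ has
irregularity $q$ and fundamental group $\mathbb Z^4\times\pi_1(C')$. It is of
type i). This group is not abelian and has non-trivial centre, so $S$ is
neither of type iii) nor of type ii).
\end{example}

\subsection{Surfaces without global generation.}

Let $S$ be as in Theorem \ref{nogg}. If $\vartheta(S)$ were a curve, or a
surface invariant under an elliptic curve, then $S$ would have a fibration
onto a curve of genus at least $q-1$. Also $\vartheta(S)$ is not an abelian
surface, since $q\geq4$. So $S$ satisfies Hypothesis \ref{weak}.

For a local coordinate $t$ at a point $c$ of a curve $C$, let $\partial_1$
denote the image in $T_{C^{(2)}}$ of the vector field
$(\partial/\partial t,0)$ along $\{c\}\times C$. It is a nowhere vanishing
section of $T_{C^{(2)}}$ along the curve $c+C$.

\subsubsection*{Proof of necessity in Theorem \ref{nogg}}
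Suppose that $S$ contains infinitely many non-ample curves. Take $\mathcal Y$,
$P$ and $k$ as in the proof of Lemma \ref{directrix}. We have
$1+k\leq\dim\mathcal Y\leq3$. If $k=2$, the surface $P$ contains the
two-dimensional family of lines $L_s$. Then $P$ is a plane and $q=3$, which is
excluded. So $P=\Gamma$ is a directrix. If $r=1$, Proposition \ref{rone} gives
$q=3$ or a fibration onto a curve of genus at least $q-2$. Hence $r\geq2$.

We apply Section 2 with $X=S$ and with $\cD$ the lift of $\mathcal Y$. Let
$D_c$ be the image of $X'_c$ in $S$. There is an infinite set
$\Lambda\subset C$ such that, for $c\in\Lambda$, the curve $D_c$ is non-ample
and $\gamma(c)$ is the image under $d\vartheta$ of a section of
$T_S\otimes\cO_{D_c}$. This section agrees with $\xi$ over $X^*$, and we also
call it $\xi$. We will discard finitely many points of $\Lambda$ when
necessary.

A point $s\in X_\infty$ would lie on every $D_c$. Then $d\vartheta(T_sS)$
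would contain $V$, although $\dim V\geq3$. So $X_\infty$ is empty and
$X'\to S$ is finite. By Lemma \ref{trace}, for $c\in\Lambda$ the function
$\beta|_{X'_c}$ is locally bounded, hence constant. The form $d\beta\wedge dt$
thus vanishes along infinitely many curves, so $\beta\in\CC(C)$. We may assume
that $\beta$ is finite and non-zero on $\Lambda$, and that $t$ is a local
coordinate at the points of $\Lambda$. By Proposition \ref{diagonal},
$d\leq2$.

If $d=1$, then $X'=S$. For $c\in\Lambda$, the section $\xi$ splits the normal
sequence of the smooth fibre $D_c$ of $f$. So the Kodaira--Spencer class
vanishes at infinitely many points, and $f$ is isotrivial.

If $d=2$, the variety $Y_0$ of Proposition \ref{split} is a point, so
$g(C)=q$. The double cover $X'\to S$ and the map $f$ define a surjective
morphism $\rho:S\to C^{(2)}$, with $\rho^{-1}(c+C)=D_c$ as sets. By
Proposition \ref{diagonal},
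\begin{equation}\label{lift}
d\rho(\xi)=\beta(c)\,\partial_1\qquad\text{along }D_c,\quad c\in\Lambda .
\end{equation}
Let $R\subset S$ be an irreducible curve, not contracted by $\rho$, along
which $\rho$ has ramification index $e\geq2$. We claim that $\rho(R)$ has the
form $c_0+C$.

Suppose not. Since the divisors $c+C$ are ample, infinitely many points
$s\in R$ lie on some $D_c$ with $c\in\Lambda$. At almost all of them the image
of $d\rho$ is the tangent line of $\rho(R)$, so $\partial_1$ is tangent to
$\rho(R)$ by \eqref{lift}. If $\rho(R)$ is not the diagonal, its preimage in
$C\times C$ then has infinitely many horizontal tangents. So this preimage has
a component $C\times\{c_0\}$, contrary to our assumption.

If $\rho(R)$ is the diagonal, centre $t$ at $c$ and use the coordinates
$\sigma=t_1+t_2$ and $\delta=(t_1-t_2)^2$ on $C^{(2)}$. At almost all of the
points $s$ there are coordinates $(\sigma,w)$ on $S$ with $\delta=w^e$. The
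curve $D_c$ has the equation $\sigma^2=w^e$, and \eqref{lift} gives
\[
e\,w^{e-1}\xi(w)=-2\beta(c)\,\sigma
\qquad\text{in }\CC\{\sigma,w\}/(\sigma^2-w^e).
\]
This is impossible, because $\sigma\notin(w,\sigma^2)$. The claim is proved.

Let $U$ be the complement in $C$ of the finitely many points $c_0$ that occur.
By purity of the branch locus, the finite part of the Stein factorization of
$\rho$ is \'etale over $U^{(2)}$. \qed

\subsubsection*{Proof of sufficiency in Theorem \ref{nogg}}
The general fibre of an isotrivial fibration has split normal sequence and
trivial normal bundle, so it is non-ample (compare \cite[\S2.3]{R1}).

Now let $\overline S\to C^{(2)}$ be a finite normal cover, \'etale over
$U^{(2)}$ and birational to $S$, where $g(C)=q$. For $c\in U$, let $D_c$ be
the preimage of $c+C$. Above a point $c+c_0$ with $c_0\notin U$, the cover has
the local form $(t_1,w)\mapsto(t_1,w^e)$. So $\overline S$ is smooth along
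$D_c$, and $\partial_1$ lifts to a nowhere vanishing section of
$T_{\overline S}$ along $D_c$.

Choose a smooth surface $S_1$ with birational morphisms to $\overline S$ and
to $S$. The first is an isomorphism near $D_c$ for general $c$. Suppose that a
curve of $S_1$ contracted to a point $s\in S$ meets infinitely many $D_c$.
Then the image of the differential of $S\to J(C)$ at $s$ contains infinitely
many points of the canonical image of $C$. This is impossible, since
$g(C)>2$. Hence $\overline S\dashrightarrow S$ is an isomorphism near $D_c$
for general $c$, and $S$ contains infinitely many non-ample curves. \qed

\subsection{Example of divisors in a symmetric cube.}

\begin{proof}[Proof of Proposition \ref{exactly}]
Let $C$ be a general curve of genus $q\geq11$. Its gonality is at least $7$.
The threefold $C^{(3)}$ is embedded in $J(C)$, and its tangent space at a
divisor $E$ is the span $\langle E\rangle\subset H^0(\Omega_C)^*$ of $E$ in
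the canonical embedding. We have $\dim\langle E\rangle=\deg E$ when
$\deg E\leq6$. Hence, for effective divisors of degree at most $3$,
\begin{equation}\label{spans}
\langle E\rangle\cap\langle E'\rangle=\langle\min(E,E')\rangle .
\end{equation}

Fix distinct points $P_1,\dots,P_m$ of $C$. Pinch them to ordinary cusps and
embed the resulting curve in a projective space $\PP(W)$, with $\dim W\geq3$.
This gives an injective morphism $C\to\PP(W)$ whose differential vanishes
exactly at the $P_i$. Let $\varphi$ denote a local lift of it to $W$. For a
general linear form $\Phi$ on $\operatorname{Sym}^3W$, put
\[
S=\{P+Q+R\in C^{(3)}:\Phi(\varphi(P)\varphi(Q)\varphi(R))=0\}.
\]
These divisors form an ample linear system without base points. By the
theorems of Bertini and Lefschetz and by adjunction, $S$ satisfies Hypothesis
\ref{hyp} and has irregularity $q$. The curves $D_i=S\cap(P_i+C^{(2)})$ are
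smooth, connected and distinct. They are ample divisors on $S$, so $D_i^2>0$.

The line $\langle P\rangle$ is spanned by the image of the vector
$(\partial/\partial t,0,0)$ at $(P,Q,R)\in C^3$. So it is tangent to $S$ at a
point $P+Q+R\in S$ if and only if
\[
\Phi(\varphi'(P)\varphi(Q)\varphi(R))=0 .
\]
Since $\varphi'(P_i)$ is a multiple of $\varphi(P_i)$, each $D_i$ is
non-ample.

Conversely, let $v\neq0$ be tangent to $S$ along a curve $D$. By
\eqref{spans}, $v\in\langle E_0\rangle$, where $E_0$ is the minimum of the
divisors $E\in D$. So $E_0$ has degree $1$ or $2$. If $E_0=P+Q$, then $\Phi$
vanishes on $\varphi(P)\varphi(Q)\varphi(R)$ for all $R$. These are at least
$3$ independent conditions, while $P+Q$ has $2$ parameters. So this does not
happen for general $\Phi$.

It remains to exclude $E_0=P$ with $P\notin\{P_1,\dots,P_m\}$. It suffices to
show that, for fixed $P$, the forms $\Phi$ for which such a curve $D$ exists
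lie in a set of codimension at least $2$. Let $\Pi\subset W$ be the plane
spanned by $\varphi(P)$ and $\varphi'(P)$. Choose distinct points $Q_1,Q_2$
with $\varphi(Q_j)\notin\Pi$. The curve $D\subset P+C^{(2)}$ meets the ample
divisors $P+Q_j+C$ of this surface. So there are $R_1,R_2\in C$ such that
$\Phi$ vanishes on
\[
\Pi\,\varphi(Q_1)\varphi(R_1)+\Pi\,\varphi(Q_2)\varphi(R_2).
\]
By unique factorization in $\operatorname{Sym}W$, this space has dimension $4$
unless $(R_1,R_2)=(Q_2,Q_1)$, in which case it has dimension $2$. As
$(R_1,R_2)$ has $2$ parameters, the codimension is at least $2$ in both cases.
\end{proof}

\subsection{Example of a projected Fano surface.}

For a singular surface in an abelian variety, the analogue of case b) of
Theorem \ref{main} would imply that an isogeny maps the surface onto a sum of
two curves.

\begin{prop}\label{fano}
There is a surface $\Sigma$ with finite stabilizer in an abelian fourfold $A'$
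with the following properties.

1) It is the image of a normal surface with one singular point, under a finite
morphism that is an immersion on the smooth locus.

2) It contains infinitely many curves along each of which a non-zero invariant
vector field of $A'$ is tangent to $\Sigma$.

3) It does not satisfy condition a) of Theorem \ref{main} in $A'$, and no
isogeny maps it onto a sum of two curves.
\end{prop}

\begin{proof}
Let $\mathcal F\subset\PP^4$ be a smooth cubic threefold with an Eckardt point
$o$, for instance the Fermat cubic. The tangent hyperplane at $o$ cuts
$\mathcal F$ in a cone over a smooth plane cubic $\Gamma$. We view $\Gamma$ in
the space $\PP^3$ of lines through $o$.

Let $S$ be the Fano surface of lines of $\mathcal F$. It satisfies Hypothesis
\ref{hyp} with $q=5$, and the tangent bundle theorem \cite[12.37]{CG}
identifies $L_s$ with the line of $\mathcal F$ parametrized by $s$. The lines
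through $o$ form an elliptic curve $E\subset S$, and $\vartheta(E)$ is a
translate of an elliptic curve $E_0\subset A$ with tangent direction $o$.
Moreover $S$ has at most $30$ non-ample curves. For these facts see
\cite[\S2]{R2}. By Lemma \ref{directrix}, $S$ has no directrix.

Let $\Sigma$ be the image of $S$ in $A'=A/E_0$. The morphism $S\to A'$
contracts $E$ and is an immersion elsewhere, so its Stein factorization gives
1). For $s\notin E$, the projectivized tangent plane of $\Sigma$ is the
projection $\ell_s\subset\PP^3$ of $L_s$ from $o$. No point lies on all the
$\ell_s$, since the corresponding line through $o$ would be a directrix of
$S$. So $\Sigma$ has finite stabilizer. Every $L_s$ meets the tangent
hyperplane at $o$, so every $\ell_s$ meets $\Gamma$. This gives 2). The curves
in question come from the fibres of the fibration $S\to E$ of
\cite[\S3.1]{R2}.

No other irreducible curve $\Gamma'\subset\PP^3$ meets all the $\ell_s$.
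Indeed, the cone over $\Gamma'$ with vertex $o$ is not contained in
$\mathcal F$. It would therefore cut $\mathcal F$ in a curve meeting every
$L_s$, and a component of this curve would be a directrix of $S$.

Condition a) would give a line meeting all the $\ell_s$, so it fails. If an
isogeny mapped $\Sigma$ onto $C_1+C_2$, the general $\ell_s$ would join a
point of the Gauss image of $C_1$ to a point of the Gauss image of $C_2$. Both
images would have to equal $\Gamma$. Then all the $L_s$ would lie in the
tangent hyperplane at $o$, which is impossible because they cover
$\mathcal F$.
\end{proof}

\end{document}
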